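\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}[lemm]{Corollary}
\newtheorem*{theoA}{Theorem A$'$}
\newtheorem*{theoC}{Theorem C$'$}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\PK}{\mathbb{P}^1_K}
\newcommand{\Pb}{\mathsf{P}^1_K}
\newcommand{\HK}{\mathbb{H}_K}
\newcommand{\xc}{x_{\mathrm{can}}}
\newcommand{\ii}{\operatorname{i}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Attracting cycles without critical points in non-Archimedean dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-Archimedean rational map can have an attracting cycle that attracts no critical point. This paper shows that, whenever this happens, infinitely many cycles are at least as attracting. This proves a conjecture of Rivera-Letelier. It also shows that a rational map of degree~$d$ with finitely many attracting cycles has at most $2d-2$ of them.
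\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete and algebraically closed field with a nontrivial ultrametric norm $|\cdot|$, and let $p$ be its residue characteristic. The characteristic of $K$ is arbitrary. Cycles and critical points of rational maps over $K$ are understood to lie in $\PK$. A cycle $\cO$ of multiplier $\lambda$ has \emph{Lyapunov exponent}
\[
\chi(\cO):=\frac{1}{\#\cO}\log|\lambda|,
\]
and it is \emph{attracting} when $\chi(\cO)<0$.

Over the complex numbers, the immediate basin of each attracting cycle contains a critical point, by the work of Fatou \cite{Fat20} and Julia \cite{Jul18}. Over $K$ this is false, as the cycles of roots of unity of $z^p$ show in characteristic zero. For each positive integer $d$, put
\[
\lambda(d):=\min\{|m| : m\in\{1,\dots,d\}\}.
\]
Rivera-Letelier \cite[Theorem~A]{Riv26} proved that a cycle of a map of degree $d$ does attract a critical point if its exponent is strictly less than $\log\lambda(d)$. This is the best threshold depending only on the degree. However, it says nothing about larger exponents, and it is void if the characteristic of $K$ is positive and at most $d$.

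The main result of this paper gives the optimal criterion for each individual map.

\begin{theoalph}\label{t:A}
Let $R$ be a rational map over $K$ of degree at least two, and $\cO$ an attracting cycle of $R$. If only finitely many cycles of $R$ have Lyapunov exponent less than or equal to $\chi(\cO)$, then the immediate basin of $\cO$ contains a critical point of $R$.
\end{theoalph}

Suppose $R$ is separable, so that it has finitely many critical points, and let $t<0$. Theorem~\ref{t:A} shows that the cycles of exponent at most $t$ all attract a critical point \emph{if and only if} they are finite in number. So no larger threshold works for $R$.

The following corollary is immediate for separable maps. An inseparable map has infinitely many cycles, all of multiplier zero.

\begin{coro}\label{c:count}
A rational map over $K$ of degree $d\ge2$ has either infinitely many attracting cycles or at most $2d-2$. For each $t<0$, the same alternative holds for its cycles of Lyapunov exponent at most $t$.
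\end{coro}

Theorem~\ref{t:A} also settles a conjecture from \cite[p.~197]{Riv03}, restated in \cite[\S1.1]{Riv26}: a map with an immediate basin of Cantor type free of critical points has infinitely many attracting cycles.

In the complex setting, a cycle with nonzero multiplier that is attracting even attracts an infinite critical orbit. This stronger statement also survives when there are finitely many attracting cycles.

\begin{theoalph}\label{t:B}
Let $R$ be a rational map over $K$ of degree $d\ge 2$ with finitely many attracting cycles, and suppose the characteristic of $K$ is zero or larger than $d$. Then the immediate basin of every attracting cycle of nonzero multiplier contains a critical point whose forward orbit is infinite.
\end{theoalph}

The hypothesis on the characteristic cannot be dropped, see \S\ref{ss:exA}. For maps with infinitely many attracting cycles, the next result gives the same conclusion under a condition on the multiplier.

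\begin{theoalph}\label{t:C}
Let $R$ be a rational map over $K$ of degree $d\ge2$, and $\cO$ a cycle of period $n$ and multiplier $\lambda$. If
\begin{equation}\label{e:C}
0<|\lambda|<\lambda(d)^{\min\{dn,\;n+2d-2\}},
\end{equation}
then the immediate basin of $\cO$ contains a critical point whose forward orbit is infinite.
\end{theoalph}

The corresponding exponent in \cite[Theorem~B]{Riv26} is $\min\{dn,\,n+2(d-1)^2\}$, which is strictly larger as soon as $d\ge3$ and $n\ge3$. Suppose $K$ has characteristic zero and $d$ is a power of $p$. Then the exponent in \eqref{e:C} is optimal for $n\le2$, and it is within $2$ of the optimal one for every $n$, see \S\ref{ss:exC}. This paper does not determine the exact optimal exponent in the remaining cases.

Theorem~\ref{t:C} is deduced from the following estimate, in which components are taken in the Berkovich line.

\begin{theoalph}\label{t:D}
Let $Q$ be a rational map over $K$ of degree $d$, with $\lambda(d)>0$, $Q(0)=0$, $Q'(0)\ne0$, and $Q(\infty)=\infty$. Given $r>0$, let $X$ be the component of $Q^{-1}(\{|z|<r\})$ containing $0$. Suppose each critical point of $Q$ in $X$ is a zero, and let $k$ be the largest order of a zero of $Q$ in $X$. Then
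\begin{align}
|Q'(0)|\,|b|&\ge\lambda(d)^{k}\,r &&\text{for every $b$ in $K\setminus X$;}\label{e:D1}\\
|Q'(0)|\,|b|&\ge\lambda(d)^{k+1}\,r &&\text{for every zero $b\neq0$ of $Q$ in $X$.}\label{e:D2}
\end{align}
\end{theoalph}

\subsection{Notes and references}
The bound previously known in Corollary~\ref{c:count} was $3d-3$ \cite[Corollaire~4.9]{Riv03}. When $p=0$ or $p>d$, Benedetto, Ingram, Jones, and Levy proved that every attracting cycle of nonzero multiplier attracts an infinite critical orbit \cite[Theorem~1.5]{BIJL14}, and deduced the bound $2d-2$. The case $n=1$ of Theorem~\ref{t:C} is \cite[Theorem~1.2]{BIJL14}.

The idea of attacking the conjecture by finding an inseparable periodic point on the boundary of the basin is Rivera-Letelier's \cite[\S1.1]{Riv26}. So is the fact that such a point produces infinitely many attracting cycles \cite[Lemme~4.1]{Riv05}. Theorem~A$'$ in \S\ref{s:basins} finds such a point and bounds its exponent. The construction of a periodic point by repeatedly lifting a path has a complex precedent in \cite{PZ94}.

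Theorem~\ref{t:D} refines \cite[Theorem~1.4]{BIJL14} and \cite[Theorems~C and~D]{Riv26}, by using orders of zeros in place of the degree. The auxiliary functions of \S\S\ref{s:values} and~\ref{ss:potential} are variants of the distorted log-size of those papers. Here they are handled with the maximum principle.

\subsection{Strategy and organization}
Background and three lemmas are in \S\ref{s:prelim}, and Theorem~\ref{t:D} is proved in \S\ref{s:values}.

Theorems~\ref{t:A} and~\ref{t:B} follow from Theorem~A$'$, stated in \S\ref{s:basins}. To describe its proof, suppose $\cO$ is a fixed point with no critical point in its immediate basin. Then the derivative of the Koenigs linearizing map has no zero there. The maximum principle turns this into long orbit segments near the boundary of the basin that contract as much as $\cO$, up to a constant (\S\ref{ss:potential}). Each such segment is shadowed by a periodic point on the boundary, with a small loss in the exponent (\S\ref{ss:closing}). The exponent of this point is negative, so the point is inseparable. If it is less attracting than $\cO$, a second use of the maximum principle yields another one that is more attracting than $\cO$ (\S\ref{ss:proofA}).

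A refinement of Theorem~\ref{t:C} is proved in \S\ref{ss:proofC}, and \S\ref{s:examples} contains examples.

\section{Preliminaries}\label{s:prelim}

Let $\Pb$ be the Berkovich projective line, $\HK:=\Pb\setminus\PK$, and $\xc$ the Gauss point. For a rational function $F$ and $x$ in $\Pb$, write $|F|(x)$ for the norm of $F$ at $x$. Put $\diam(x):=\inf_{a\in K}|z-a|(x)$, and let $\sD(a,r)$ be the open disk $\{x:|z-a|(x)<r\}$.

Write $y\preceq x$ if $x$ lies on the segment $[y,\infty]$, and put $\sB(x):=\{y:y\preceq x\}$. The function $|z-a|$ is nondecreasing for $\preceq$, and it is constant on $\sB(x)$ when $a\notin\sB(x)$. The hyperbolic length of a segment $J$ of $\HK$ is denoted by $|J|$. The functions $\log\diam$ and $\log|z-a|$ are $1$-Lipschitz for the hyperbolic metric.

An \emph{open affinoid} is the complement in $\Pb$ of a nonempty finite union of pairwise disjoint closed disks, called its \emph{holes}. Its boundary has one point in each hole. The following facts about a nonconstant rational map $Q$ are standard, see \cite[Chapters~7--10]{BR10} and \cite{Ben19}.

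\begin{itemize}
\item[(P1)] Each component $X$ of the preimage of an open affinoid $V$ is an open affinoid, with $Q(X)=V$ and $Q(\partial X)=\partial V$. For $x$ in $\overline X$, each segment of $\overline V$ starting at $Q(x)$ is the homeomorphic image of a segment of $\overline X$ starting at $x$.
\item[(P2)] The local degree $\deg_Q$ is upper semicontinuous. Each segment of $\HK$ splits into finitely many segments, on the interior of each of which $\deg_Q$ is constant and $Q$ multiplies lengths by this constant.
\item[(P3)] A fixed point of $Q$ in $\HK$ of local degree at least two is of type~II.
\item[(P4)] If $F$ has no pole in an open affinoid $X$, then $\log|F|$ is subharmonic on $X$. A subharmonic function that is continuous on $\overline X$ attains its maximum on $\partial X$. For each $t$ in $\partial X$, there is a continuous function on $\overline X$, harmonic and strictly positive on $X$, equal to $1$ at $t$ and to $0$ on the rest of $\partial X$. Rational maps pull harmonic functions back to harmonic functions.
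\end{itemize}

\subsection{Distortion}
For a separable rational map $Q$, define on $\HK$
\[
\ii_Q:=\log\diam\circ\, Q-\log\diam-\log|Q'|.
\]
This function is Lipschitz for the hyperbolic metric, and $\ii_{Q\circ R}=\ii_Q\circ R+\ii_R$. It is studied in \cite[\S3]{FR25}. The next lemma is a form of \cite[Proposition~3.4]{FR25}, and the proof is included to cover every characteristic.

\begin{lemm}\label{l:different}
For every $x$ in $\HK$, one has $\lambda(\deg_Q(x))\le\exp(-\ii_Q(x))\le1$. In particular, $\ii_Q$ vanishes where the local degree is one.
\end{lemm}

\begin{proof}
By continuity and (P2), it suffices to treat $x$ of type~II. After affine changes in the source and the target, $x=Q(x)=\xc$, and the reduction of $Q$ vanishes at $0$ to some order $m$ with $1\le m\le\deg_Q(x)$. On an annulus $\{\varrho_0<|z|<1\}$, the term of degree $m$ dominates the Laurent series of $Q$. So $|m|\,|Q|\le\varrho|Q'|\le|Q|$ at the boundary point of $\sD(0,\varrho)$, for $\varrho_0<\varrho<1$. Letting $\varrho\to1$ gives $|m|\le|Q'|(\xc)\le1$.
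\end{proof}

\begin{lemm}\label{l:koebe}
For each separable rational map $f$ there is $C>0$ with the following property. If an iterate $f^n$ is injective on a segment $J$ of $\HK$, then the oscillation of $\log|(f^n)'|$ on $J$ is at most $C|f^n(J)|$.
\end{lemm}

\begin{proof}
Let $C_0$ be a Lipschitz constant of $\ii_f$, and put $J_j:=f^j(J)$. By (P2), for $j<n$ the part of $J_j$ where $\deg_f\ge2$ has length at most $|J_{j+1}|-|J_j|$. The function $\ii_f$ vanishes on the rest of $J_j$, so its oscillation on $J_j$ is at most $C_0(|J_{j+1}|-|J_j|)$. Summing over $j$, the oscillation of $\ii_{f^n}$ on $J$ is at most $C_0|J_n|$. Since $|J|\le|J_n|$, the lemma holds with $C=C_0+2$.
\end{proof}

\subsection{Inseparable periodic points}
Let $R$ be separable of degree $d\ge2$. For a point $\eta\neq\infty$ of $\Pb$ fixed by $R^k$, put
\[
\chi(\eta):=\tfrac1k\log|(R^k)'|(\eta).
\]
By the chain rule, this depends neither on $k$ nor on the coordinate. For $\eta$ in $\HK$ it equals $-\ii_{R^k}(\eta)/k$, so Lemma~\ref{l:different} gives
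\begin{equation}\label{e:lower}
\log\lambda(d)\le\chi(\eta)\le0 .
\end{equation}
A type~II point fixed by $R^k$ is \emph{inseparable} if the reduction of $R^k$ at that point is inseparable. The following is a quantitative form of \cite[Lemme~4.1]{Riv05}.

\begin{lemm}\label{l:many}
Let $\eta$ be a periodic point of $R$ in $\HK$ with $\chi(\eta)<0$. Then $\eta$ is of type~II and inseparable, and $R$ has infinitely many cycles of Lyapunov exponent $\chi(\eta)$.
\end{lemm}

\begin{proof}
Let $g$ be an iterate of $R$ fixing $\eta$. Lemma~\ref{l:different} gives $\deg_g(\eta)\ge2$, so by (P3) one may assume $\eta=\xc$. Since $|g'|(\xc)<1$, the reduction $\widetilde g$ has zero derivative. The fixed points of the iterates of $\widetilde g$ are therefore simple, and $\widetilde g$ has infinitely many cycles.

All but finitely many of these cycles avoid $\infty$ and the residue classes containing a pole of $g$ or a zero of $g'$. Consider such a cycle, of period $n$. On each of its classes, $g$ is a power series with integral coefficients and $|g'|$ is constant, equal to $|g'|(\xc)$. Hensel's lemma applied to $g^n(z)-z$ lifts the cycle to a cycle of $g$, whose multiplier has norm $|g'|(\xc)^n$. The corresponding cycle of $R$ has exponent $\chi(\eta)$.
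\end{proof}

\section{Locating zeros in the absence of critical values}\label{s:values}

This section proves Theorem~\ref{t:D}. Put $\kappa:=k$ if $b$ is as in \eqref{e:D1}, and $\kappa:=k+1$ if $b$ is as in \eqref{e:D2}. Consider
\[
\Psi(z):=\frac{Q(z)^{\kappa-1}}{Q'(z)^{\kappa}\,z^{\kappa-1}\,(z-b)}.
\]
The set $X$ contains neither $\infty$ nor a pole of $Q$. At a zero of $Q$ in $X$ of order $j$, the derivative $Q'$ has order exactly $j-1$, because $\lambda(d)>0$. So $Q^{\kappa-1}/(Q')^\kappa$ has order $\kappa-j$ there. This order is nonnegative, it equals $\kappa-1$ at $0$, and it is positive if $\kappa=k+1$. Since $Q'$ has no other zero in $X$, the function $\Psi$ has no pole in $X$.

Let $x$ be in $\partial X$. By (P1), $|Q|(x)=\diam(Q(x))=r$, and so Lemma~\ref{l:different} gives $|Q'|(x)\diam(x)\ge\lambda(d)r$. Both $|z|(x)$ and $|z-b|(x)$ are at least $\diam(x)$. Thus $|\Psi|(x)\le\lambda(d)^{-\kappa}/r$. By the maximum principle,
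\[
\frac{1}{|Q'(0)|\,|b|}=|\Psi(0)|\le\frac{1}{\lambda(d)^{\kappa}\,r}.
\]
This proves \eqref{e:D1} and \eqref{e:D2}.

\section{Locating periodic points on the boundary of immediate basins}\label{s:basins}

This section proves sharper forms of Theorems~\ref{t:A}, \ref{t:B}, and~\ref{t:C}. Fix a rational map $R$ of degree $d\ge2$ and an attracting cycle $\cO$ of multiplier $\lambda$. If $\lambda=0$, then $\cO$ contains a critical point and there is nothing to prove. So assume $\lambda\ne0$, which implies that $R$ is separable.

The \emph{basin} of $\cO$ is the open set of points of $\Pb$ whose orbit under $R^{\#\cO}$ converges to a point of $\cO$. For $z$ in $\cO$, let $\sA(z)$ be its component containing $z$. The \emph{immediate basin} is the union of these components, and it is forward invariant.

Suppose that all the critical points in the immediate basin have finite forward orbits. They then land on $\cO$ without belonging to it, so an orbit passes at most once through each of them. Therefore
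\[
\kappa:=\max\{\deg_{R^n}(a): n\ge1,\ a\in\PK \text{ in the immediate basin of }\cO\}
\]
is finite. It equals $1$ when the immediate basin contains no critical point.

\begin{theoA}
Suppose that each critical point $c$ in the immediate basin of $\cO$ has a finite forward orbit, and that $\deg_R(c)$ is nonzero in $K$. Then, for each $z_0$ in $\cO$, the boundary of $\sA(z_0)$ contains an inseparable periodic point $\eta$ such that
\[
\chi(\eta)\le\chi(\cO)/\kappa .
\]
Moreover, $R$ has infinitely many cycles of Lyapunov exponent $\chi(\eta)$.
\end{theoA}

Theorem~\ref{t:B} follows at once, and Theorem~\ref{t:A} is the case $\kappa=1$. Together with \eqref{e:lower}, this case also recovers \cite[Theorem~A]{Riv26}.

For $z$ in $\cO$, let $N(z)$ be the number of critical points in $\sA(z)$, counted with multiplicity, and put $w(z):=\min\{d,\,1+N(z)\}$. The numbers $N(z)$ add up to at most $2d-2$, so the next result implies Theorem~\ref{t:C}.

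\begin{theoC}
If each critical point in the immediate basin of $\cO$ has a finite forward orbit, then $|\lambda|\ge\prod_{z\in\cO}\lambda(d)^{w(z)}$.
\end{theoC}

The hypotheses of Theorem~A$'$ are in force in \S\S\ref{ss:potential}--\ref{ss:proofA}.

\subsection{A potential on the immediate basin}\label{ss:potential}
Put $f:=R^{\#\cO}$ and $\sA:=\sA(z_0)$. Choose a coordinate in which $z_0=\infty$ and $f$ has no zero, pole, or critical point in $\{z\in K:|z|\ge1\}$. Let $\sA_0$ be the open disk $\{x\in\Pb:|z|(x)>1\}$, whose boundary point is $\xc$. Then
\begin{equation}\label{e:lin}
|f|=|z|/|\lambda|\quad\text{and}\quad|f'|=1/|\lambda|\qquad\text{on }\overline{\sA_0}.
\end{equation}

Let $\sA_n$ be the component of $f^{-n}(\sA_0)$ containing $\infty$. It is an open affinoid, whose holes are the disks $\sB(x)$ with $x$ in $\partial\sA_n$. The set $\sA_{n+m}$ is a component of $f^{-n}(\sA_m)$. Since $f(\overline{\sA_0})\subset\sA_0$, one has $\overline{\sA_n}\subset\sA_{n+1}$. Finally $\sA=\bigcup_n\sA_n$, because a segment contained in $\sA$ is compact and hence lies in some $f^{-n}(\sA_0)$.

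For $n\ge0$, define the rational function
\[
\Phi_n:=\lambda^n\,\frac{(f^n)^{\kappa+1}}{((f^n)')^{\kappa}} .
\]

\begin{lemm}\label{l:Phi}
The function $\Phi_n$ has no pole in $\sA_n\cap K$, and $\Phi_n(z)\sim z^{\kappa+1}$ as $z\to\infty$. For $m\le n$, one has $|\Phi_n|=|\Phi_m|$ on $\overline{\sA_m}$.
\end{lemm}

\begin{proof}
Let $a$ be in $\sA_n\cap K$. If $f^n(a)\ne\infty$, then the orbit of $a$ is infinite by \eqref{e:lin}. Its orbit under $R$ thus contains no critical point, and $(f^n)'(a)\ne0$. If $a$ is a pole of $f^n$ of order $k$, then $k\le\kappa$ and $k$ is nonzero in $K$. So $(f^n)'$ has a pole of order exactly $k+1$ at $a$, and $\ord_a\Phi_n=\kappa-k\ge0$. The behavior at $\infty$ follows from $f(z)\sim z/\lambda$.

By \eqref{e:lin}, $|\Phi_j|=|z|^{\kappa+1}$ on $\overline{\sA_0}$ for every $j$. The last assertion then follows from the identity
\begin{equation}\label{e:Phi}
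\Phi_n=\lambda^m\,(\Phi_{n-m}\circ f^m)/((f^m)')^\kappa.\qedhere
\end{equation}
\end{proof}

So there is a function $W$ on $\sA$ that equals $\log|\Phi_n|$ on $\overline{\sA_n}$ for each $n$. It satisfies $W(\xc)=0$ and, by \eqref{e:Phi},
\begin{equation}\label{e:cocycle}
\kappa\log|(f^n)'|=n\log|\lambda|+W\circ f^n-W\qquad\text{on }\sA\cap\HK.
\end{equation}
When $\kappa=1$, the function $W$ is $-\log|\phi'|$, where $\phi$ is the Koenigs map of $f$ at $\infty$. Put
\[
M_n:=\max_{\partial\sA_n}W .
\]
For $a$ in $K\setminus\overline{\sA}$, put also
\begin{equation}\label{e:U}
U_a:=W-(\kappa+1)\log|z-a|.
\end{equation}
By Lemma~\ref{l:Phi}, the function $U_a$ is subharmonic on $\sA$, including at $\infty$, where it vanishes. The difference $W-U_a$ is bounded from below on $\sA$.

\begin{lemm}\label{l:bounded}
The sequence $(M_n)$ is bounded from below.
\end{lemm}

\begin{proof}
If there is $a$ in $K\setminus\overline\sA$, then $\max_{\partial\sA_n}U_a\ge U_a(\infty)=0$ for every $n$, and the lemma follows.

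Suppose $K\subset\overline\sA$. Since $\infty$ is a simple fixed point, $f$ has a fixed point in $K$. It lies in $\overline\sA$, so it is not attracting, and hence its backward orbit is infinite. Thus $K\setminus\sA$ is infinite. Two distinct points $b$ and $b'$ of this set lie in different holes of $\sA_n$ for large $n$, for otherwise $\sD(b,|b-b'|)$ would be disjoint from $\sA$. So there is $m$ such that at least $\kappa+2$ holes of $\sA_m$ are not contained in $\sA$.

Let $n\ge m$. The integers $\ord_a\Phi_n$, for $a$ in $K$, add up to $\kappa+1$, and those with $a$ in $\sA_n$ are nonnegative. At least $\kappa+2$ holes of $\sA_m$ are not contained in $\sA_n$. Therefore one of them, say $\sB(y)$, satisfies
\[
\sum_{a\in\sB(y)\cap K}\ord_a\Phi_n\le0 .
\]
Put $\Psi(z):=\prod_{a\in\sB(y)\cap K}(z-a)^{\ord_a\Phi_n}$. Then $|\Phi_n/\Psi|$ is constant on $\sB(y)$. Moreover, $\Psi$ has no pole, not even at $\infty$, in the open affinoid $\sA_n\cup(\Pb\setminus\sB(y))$. This affinoid contains $y$ in its closure, and its boundary is $\partial\sA_n\cap\sB(y)$. By the maximum principle, some $x$ in $\partial\sA_n\cap\sB(y)$ satisfies $|\Psi|(x)\ge|\Psi|(y)$, and so $W(x)\ge W(y)$. Hence $M_n\ge\min_{\partial\sA_m}W$.
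\end{proof}

\subsection{A closing lemma}\label{ss:closing}
Going toward the boundary of $\sA$, the function $|f'|$ can only increase on account of the poles of $f$. These stay away from $\partial\sA$, and this makes the loss in the following lemma small.

\begin{lemm}\label{l:closing}
There is a sequence $\varepsilon_n\to0$ with the following property. For each $n\ge1$, the map $f^n$ has a fixed point $\eta$ in $\partial\sA$ such that
\begin{equation}\label{e:closing}
\kappa\chi(\eta)\le\chi(\cO)-\frac{M_n}{n\,\#\cO}+\varepsilon_n .
\end{equation}
Moreover, $\eta$ is the limit of a $\preceq$-decreasing sequence $(x_j)_{j\ge0}$ with $x_j\in\partial\sA_{jn}$ and $f^n(x_{j+1})=x_j$.
\end{lemm}

\begin{proof}
Let $\pi$ be a finite pole of $f$. It lies in the basin, whose components are open, so $\pi\notin\partial\sA$. Hence, for each $m$,
\[
\omega_m(\pi):=\sup\left\{\log\frac{|z-\pi|(y)}{|z-\pi|(\xi)}\;:\;y\in\partial\sA_m,\ \xi\in\partial\sA,\ \xi\preceq y\right\}
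\]
is finite. The first step is to show that $\omega_m(\pi)\to0$. The quotient equals $1$ unless $\pi\in\sB(y)$. So if $\pi\in\sA$, then $\omega_m(\pi)=0$ for large $m$. Otherwise $\pi\notin\overline\sA$, and the diameter $r_m$ of the hole of $\sA_m$ containing $\pi$ decreases to a limit $r_\infty>0$. As $|z-\pi|\ge r_\infty$ on $\overline\sA$, this gives $\omega_m(\pi)\le\log(r_m/r_\infty)\to0$.

Let $\omega_m$ be the sum of the $\omega_m(\pi)$ over the finite poles of $f'$, counted with multiplicity. Then $\omega_m\to0$. Factoring $f'$ into linear terms, and using that $|z-a|$ is nondecreasing for each zero $a$, one obtains
\begin{equation}\label{e:omega}
\log|f'|(\xi)\le\log|f'|(y)+\omega_m\qquad\text{for } y\in\partial\sA_m,\ \xi\in\partial\sA,\ \xi\preceq y .
\end{equation}

Fix $n\ge1$ and $x$ in $\partial\sA_n$ with $W(x)=M_n$. The next step is to construct points $y_m$ in $\partial\sA_m$, for all $m\ge0$, such that
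\[
f(y_{m+1})=y_m\quad\text{and}\quad y_{m+n}\preceq y_m .
\]
For $m\le n$, put $y_m:=f^{n-m}(x)$. Then $y_0=\xc$, so $y_n\preceq y_0$. Suppose $y_0,\dots,y_{m+n}$ are defined and $y_{m+n}\preceq y_m$. The segment $[y_m,y_{m+n}]$ lies in $\overline{\sA_{m+n}}\setminus\sA_m$. By (P1), it lifts by $f$ to a segment of $\overline{\sA_{m+n+1}}$ starting at $y_{m+1}$. Let $y_{m+n+1}$ be the other end of the lift. Its image $y_{m+n}$ is outside $\sA_{m+n}$, so it belongs to $\partial\sA_{m+n+1}$. The lift is connected and disjoint from $\sA_{m+1}$, so it lies in the hole $\sB(y_{m+1})$. Thus $y_{m+n+1}\preceq y_{m+1}$, which completes the construction.

For each $m$, the decreasing sequence $(y_{m+jn})_{j\ge0}$ converges to a point $\eta_m\preceq y_m$. This point is in $\overline\sA$ and in a hole of every $\sA_j$, so it belongs to $\partial\sA$. By construction, $\eta_{m+n}=\eta_m$, and by continuity, $f(\eta_{m+1})=\eta_m$. So $\eta:=\eta_n$ is fixed by $f^n$, and it is the limit of the points $x_j:=y_{jn}$. By the chain rule and \eqref{e:omega},
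\[
\log|(f^n)'|(\eta)=\sum_{m=1}^n\log|f'|(\eta_m)\le\log|(f^n)'|(x)+\sum_{m=1}^n\omega_m .
\]
By \eqref{e:cocycle}, $\kappa\log|(f^n)'|(x)=n\log|\lambda|-M_n$. This proves \eqref{e:closing}, with $\varepsilon_n:=\frac{\kappa}{n\#\cO}\sum_{m=1}^n\omega_m$.
\end{proof}

\subsection{Proof of Theorem A$'$}\label{ss:proofA}
A periodic point on $\partial\sA$ of negative exponent cannot be of type~I, because it would then attract a neighborhood of itself, and this neighborhood meets $\sA$. So Lemma~\ref{l:many} applies to every such point. It remains to find one of exponent at most $\chi(\cO)/\kappa$.

By Lemma~\ref{l:bounded}, there is $q$ such that the point $\eta$ given by Lemma~\ref{l:closing} for $n=q$ satisfies $\chi(\eta)<0$. In particular, $\eta$ is of type~II. If $\kappa\chi(\eta)\le\chi(\cO)$, the proof is complete. Suppose instead that
\[
\gamma:=\tfrac12\,q\,\#\cO\,\bigl(\kappa\chi(\eta)-\chi(\cO)\bigr)>0 .
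\]
The rest of the proof shows that
\begin{equation}\label{e:growth}
\limsup_{n\to\infty}M_n/n>0 .
\end{equation}
This suffices: by \eqref{e:closing}, it yields another periodic point on $\partial\sA$, of exponent strictly less than $\chi(\cO)/\kappa$.

The disk $\sB(\eta)$ is disjoint from $\sA$. So any $a$ in $\sB(\eta)\cap K$ is outside $\overline\sA$. Fix such a point, let $U:=U_a$ be as in \eqref{e:U}, and put
\[
\widehat M_n:=\max_{\partial\sA_n}U=\max_{\overline{\sA_n}}U .
\]
Since $W-U$ is bounded from below, it is enough to prove \eqref{e:growth} with $\widehat M_n$ in place of $M_n$.

Let $(x_j)$ be the sequence decreasing to $\eta$ given by Lemma~\ref{l:closing}. By \eqref{e:cocycle},
\[
W(x_j)-W(x_{j+1})=\kappa\log|(f^q)'|(x_{j+1})-q\log|\lambda|\longrightarrow2\gamma .
\]
On the other hand, the length of $[x_{j+1},x_j]$ tends to $0$, because $\diam(\eta)>0$. So, with $C$ as in Lemma~\ref{l:koebe}, there is $j$ such that $t:=x_{j+1}$ and $t':=x_j$ satisfy
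\begin{equation}\label{e:gap}
W(t')-W(t)-(\kappa C+\kappa+1)\,\bigl|[t,t']\bigr|\ge\gamma .
\end{equation}
Put $\ell:=(j+1)q$, so that $t\in\partial\sA_\ell$ and $[t,t']\subset\overline{\sA_\ell}$.

Let $n\ge0$, and let $x$ in $\partial\sA_{n+\ell}$ satisfy $f^n(x)=t$. By (P1), the segment $[t,t']$ lifts by $f^n$ to a segment $[x,x']$ of $\overline{\sA_{n+\ell}}$, whose length is at most that of $[t,t']$. By \eqref{e:cocycle},
\[
U(x')-U(x)=W(t')-W(t)-\kappa\log\frac{|(f^n)'|(x')}{|(f^n)'|(x)}-(\kappa+1)\log\frac{|z-a|(x')}{|z-a|(x)} .
\]
By Lemma~\ref{l:koebe} and \eqref{e:gap}, this is at least $\gamma$. Therefore
\begin{equation}\label{e:deficit}
U(x)\le\widehat M_{n+\ell}-\gamma\qquad\text{for every $x$ in $\partial\sA_{n+\ell}$ with $f^n(x)=t$.}
\end{equation}

Let $h$ be the harmonic function on $\sA_\ell$ with boundary values $1$ at $t$ and $0$ elsewhere, given by (P4). The function $U+\gamma\,h\circ f^n$ is subharmonic on $\sA_{n+\ell}$. By \eqref{e:deficit}, it is at most $\widehat M_{n+\ell}$ on the boundary of this set, and hence on all of it. On $\partial\sA_n$ one has $h\circ f^n=h(\xc)$, so
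\[
\widehat M_n+\gamma\,h(\xc)\le\widehat M_{n+\ell}\qquad\text{for every }n\ge0 .
\]
Since $\xc\in\sA_\ell$, the number $h(\xc)$ is strictly positive. This proves \eqref{e:growth} and completes the proof of Theorem~A$'$.

\subsection{Proof of Theorem C$'$}\label{ss:proofC}
There is nothing to prove if $\lambda(d)=0$, so put $\theta:=\lambda(d)$ and assume $\theta>0$. Since $\lambda\neq1$, the map $R$ has a fixed point outside $\cO$. Choose a coordinate in which this point is $\infty$.

Let $Z$ be the set of points of $K$ whose orbit lands on $\cO$. It contains every critical point in the immediate basin. For $z$ in $\cO$, let $r(z)$ be the largest radius such that $\sD(z,r(z))\subset\sA(z)$. It is finite: either $R$ has a finite pole, or it is a polynomial, and in both cases some point of $K$ is outside the basin. Let $s(z)$ be the distance from $z$ to $Z\setminus\{z\}$, equal to $+\infty$ if this set is empty. It is positive, because $R^{\#\cO}$ maps a small disk around $z$ injectively into itself. Put
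\[
\varrho(z):=\min\{\theta\,r(z),\,s(z)\}.
\]
It suffices to prove that, for each $z$ in $\cO$,
\begin{equation}\label{e:step}
\varrho(z)\ge\sigma:=\theta^{w(z)}\varrho(R(z))/|R'(z)| .
\end{equation}
Indeed, the theorem is the product of these inequalities over $\cO$.

Fix $z$ and put $z':=R(z)$. If $R$ maps every critical point in $\sA(z)$ to $z'$, put $r:=r(z')$. Otherwise, put $r:=\varrho(z')$. Let $X$ be the component of $R^{-1}(\sD(z',r))$ containing $z$, so that $X\subset\sA(z)$. In both cases, each critical point in $X$ is mapped to $z'$. In the second case, this is because its image lies in $Z\cap\sD(z',s(z'))=\{z'\}$.

Let $k$ be the largest local degree of $R$ at a preimage of $z'$ in $X$. In the first case, $k\le w(z)$ and $\theta r\ge\varrho(z')$. In the second case, $k\le N(z)$, since some critical point in $\sA(z)$ is not mapped to $z'$. Also $k\le d-1$, since $z$ is a simple preimage of $z'$. So $k+1\le w(z)$ in the second case. In both cases,
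\[
\theta^{k+1}r\ge\theta^{w(z)}\varrho(z')=|R'(z)|\,\sigma .
\]

Now apply Theorem~\ref{t:D} to $Q(u):=R(z+u)-z'$. By \eqref{e:D1}, no hole of $X$ meets $\sD(z,\sigma/\theta)$. Hence $\theta\,r(z)\ge\sigma$, and $R$ has no pole in $\sD(z,\sigma)$. By \eqref{e:D2}, the point $z$ is the only preimage of $z'$ in $\sD(z,\sigma)$. So every $u$ in $K\cap\sD(z,\sigma)$ satisfies
\[
|R(u)-z'|=|R'(z)|\,|u-z|<\varrho(z')\le s(z').
\]
If moreover $u\in Z$, this forces $R(u)=z'$ and thus $u=z$. Therefore $s(z)\ge\sigma$, which proves \eqref{e:step}.

\section{Examples}\label{s:examples}

\subsection{Basins without infinite critical orbits}\label{ss:exA}
The first example shows that immediate basins of Cantor type without critical points do exist. Suppose $p=2$, let $\lambda$ in $K$ satisfy $0<|\lambda|<1$ and $|\lambda|^3\ge|2|$, and put
\[
R(z):=\frac{z^2(z+1)}{\lambda(z^2+z+1)},\qquad\text{so that}\qquad R'(z)=\frac{z(z^3+2z^2+4z+2)}{\lambda(z^2+z+1)^2}.
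\]
The point $\infty$ is fixed with multiplier $\lambda$. All the critical points lie in the invariant disk $\{|z|\le|\lambda|\}$, so none is attracted to $\infty$. The immediate basin contains $\xc$, but neither $0$ nor $-1$. Thus it is not a disk, and it is of Cantor type by \cite[Th\'eor\`eme~2]{Riv03}. The boundary point of the invariant disk is an inseparable fixed point on the boundary of this basin, of exponent $3\log|\lambda|$.

The inequality in Theorem~A$'$ can be an equality. Suppose $K$ has characteristic zero and $p>0$. For $z^p$, the fixed point $1$ has $\kappa=1$, its immediate basin has boundary $\{\xc\}$, and both $1$ and $\xc$ have exponent $\log|p|$. For $z^2-2$ with $p=2$, the fixed point $2$ has exponent $\log|4|$ and $\kappa=2$. Its immediate basin again has boundary $\{\xc\}$, and $\chi(\xc)=\log|2|$.

Theorem~\ref{t:B} fails without the hypothesis on the characteristic. Suppose $K$ has characteristic $p>0$, and put $P(z):=z(z-a)^p$, where $0<|a|<1$. Then $P'(z)=(z-a)^p$, and the only attracting cycles are $\{0\}$ and $\{\infty\}$. The multiplier of $0$ is nonzero, but the only finite critical point is $a$, and $P(a)=0$.

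\subsection{Cycles with small multipliers}\label{ss:exC}
Suppose $K$ has characteristic zero and $d$ is a power of $p$, so $\lambda(d)=|d|<1$. For fixed points, Theorem~\ref{t:C} is sharp by \cite[\S5]{BIJL14}. The examples for longer cycles are built from
\[
g(z):=\frac{z(z-a)^{d-1}}{(1-az)^{d-1}},\qquad 0<|a|<1 .
\]
This map has good reduction $\zeta^d$, it satisfies $g(1/z)=1/g(z)$, and
\[
g'(z)=-\frac{(z-a)^{d-2}}{(1-az)^d}\,\bigl(az^2-(d-(d-2)a^2)z+a\bigr).
\]
Denote the roots of the quadratic factor by $c$ and $1/c$. For $|\alpha|\le1$ and $|\beta|=1$, the map $R:=\alpha+\beta/g$ satisfies
\[
R(0)=R(a)=\infty,\qquad R(\infty)=R(1/a)=\alpha,\qquad (R^2)'(0)=a^{2d-2}.
\]

\emph{Period two.} Take $\alpha=0$, $\beta=1$, and $a=dt$ with $0<|t|<1$. Then $c=t\,u(t)$, where $u$ is the solution in $1+t^2\mathbb Z[[t]]$ of $t^2u^2-(1-d(d-2)t^2)u+1=0$. So $g(c)=t^dE(t)$, where $E\in\mathbb Z[[t]]$ and $|E(0)|=1$. The equation $g(c)=a$ reads $t^{d-1}E(t)=d$, and it has a solution with $|t|^{d-1}=|d|$.

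For this value of $t$, one has $R(c)=1/a$ and $R(1/c)=a$, so every critical orbit is finite. The multiplier of the cycle $\{0,\infty\}$ has norm $|a|^{2d-2}=\lambda(d)^{2d}$. Hence Theorem~\ref{t:C} is sharp for $n=2$.

\emph{Period $n\ge3$.} Take $a=d$, so that $c$ and $1/c$ reduce to the roots of $\zeta^2-\zeta+1$. On the residue field, the map $\zeta\mapsto\zeta^d$ has a cycle of period $n$. Conjugate it by a M\"obius transformation sending two consecutive points of this cycle to $0$ and $\infty$. The result has the form $\widetilde\alpha+\widetilde\beta/\zeta^d$. After a further conjugation by a scaling, the cycle avoids the roots of $\zeta^2-\zeta+1$.

Fix a lift $\beta$ of $\widetilde\beta$. As a function of $\alpha$, the reduction of $R^n(0)$ is $\alpha$ plus a $d$-th power, so it has a simple zero at $\widetilde\alpha$. By Hensel's lemma, there is a lift $\alpha$ for which $0$ lies in a cycle $\cO$ of period $n$.

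At the $n-2$ points of $\cO$ other than $0$ and $\infty$, one has $|R'|=|d|$. So the multiplier of $\cO$ has norm $\lambda(d)^{n+2d-4}$. The points $a$ and $1/a$ land on $\cO$. The critical points $c$ and $1/c$ are not attracted to $\cO$, because the reduction of $R$ is injective and their residue classes are outside the reduced cycle. Thus $\cO$ attracts no infinite critical orbit, and the exponent $n+2d-2$ in \eqref{e:C} cannot be replaced by any number smaller than $n+2d-4$.

\end{document}
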